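\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Lebesgue constants for weighted and rational interpolation on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every union of $m$ intervals contains $n$ interpolation nodes with Lebesgue constant at most $Cm\log n$, where $C$ is an absolute constant. This holds for polynomials with any weight that is log-concave on each interval, and for rational functions with arbitrary prescribed poles. The order $\log n$ and the exponent of $m$ are best possible.
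\end{abstract}

\section{Introduction}

A function from an $n$-dimensional space is determined by its values at $n$ suitable points. A basic question of approximation theory is how stable this recovery can be made by a good choice of the points. In the uniform norm the stability is measured by the Lebesgue constant.

Let $\PP_{n-1}$, $n\ge2$, be the space of complex polynomials of degree at most $n-1$. For interpolation by $\PP_{n-1}$ on $[-1,1]$ the answer is classical. The Chebyshev nodes have the Lebesgue constant
\begin{equation}\label{1.1}
L_n:=\frac1n\sum_{k=1}^n\frac1{\sin\frac{(2k-1)\pi}{2n}}\le\frac2\pi\log n+1
\end{equation}
(see \cite[Ch.~1]{Ri}), and Erd\H{o}s \cite{Er} proved that no nodes give less than $\frac2\pi\log n-C$. The optimal nodes were characterized by Kilgore \cite{Ki} and by de Boor and Pinkus \cite{BP}.

This problem has been extended in three directions. The first is weighted interpolation. For Freud-type weights Szabados \cite{Sz} showed that the optimal order is again $\log n$. His nodes are zeros of orthogonal polynomials together with two additional points. Erd\H{o}s weights were treated by Damelin \cite{Da}. For Jacobi and Laguerre weights and their generalizations see \cite{MM}.

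The second is interpolation on a union of several intervals. Estimates of order $\log n$, with constants depending on the set, were obtained by Lukashov and Szabados \cite{LS} and by Kro\'o and Szabados \cite{KS}.

The third is interpolation by rational functions with prescribed poles. Min \cite{Mi} obtained a logarithmic bound when the poles stay away from the interval. Kalmykov and Lukashov \cite{KL} considered one or several intervals and, under additional conditions, allowed the poles to accumulate at finitely many points of the set.

In these works the nodes come from orthogonal or extremal functions, and the proofs need precise information about those functions. This leads to restrictions on the weight and on the poles, and to constants that depend on the data. It leaves open whether a logarithmic bound holds on several intervals with no conditions on the poles, and whether such bounds are uniform with respect to the set and the weight. To the best of our knowledge, only bounds of power type, such as the bound $n$ given by the Fekete points, have been published in this generality.

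\vskip 0.3cm

Our aim is to answer both questions in the affirmative. We need two definitions.

\begin{Definition}\label{D1.1}
Let $w\ge0$ be continuous on a closed set $K$. For a set $X$ of distinct points $x_1,\dots,x_n\in K$ with $w(x_i)>0$ put
$$
\Lambda(X,K,w):=\sup_{t\in K}\,w(t)\sum_{i=1}^n\frac{|\ell_i(t)|}{w(x_i)},\qquad
\ell_i(t):=\prod_{k\ne i}\frac{t-x_k}{x_i-x_k}.
$$
The optimal Lebesgue constant is $\Lambda_n(K,w):=\inf_X\Lambda(X,K,w)$.
\end{Definition}

Thus $\Lambda(X,K,w)$ is the norm of the interpolation projection onto $w\PP_{n-1}$. It is also the best constant in the inequality
\begin{equation}\label{1.2}
\|wp\|_K\le\Lambda\max_{1\le i\le n}|(wp)(x_i)|,\qquad p\in\PP_{n-1}.
\end{equation}
Interpolation by the rational functions $p/q$, where $q$ is fixed and $p\in\PP_{n-1}$, corresponds to $w=1/|q|$.

\begin{Definition}\label{D1.2}
We write $(K,w)\in LC(m)$ if $K\subset\R$ is a union of $m$ nondegenerate closed intervals with disjoint interiors, $w$ is continuous on $K$, and inside each of these intervals $w$ is positive and $\log w$ is concave. If $K$ is unbounded, we also require that $w$ tend to zero at infinity.
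\end{Definition}

Section 2 contains the general part of the argument. We show that the Lebesgue function of \emph{any} nodes obeys a discrete mean square estimate with the constant $L_n$ (Lemma \ref{L2.3}). Nodes that equalize the local maxima of this function turn the estimate into a uniform one (Proposition \ref{P2.1}). A few nodes near the ends of the intervals may be unusable, and Lemma \ref{L2.4} replaces them. No asymptotic information is used. The nodes come from a fixed point argument and are not explicit.

The main results are proved in Section 3. Theorem \ref{T3.1} states that
$$
\Lambda_n(K,w)\le12\,mL_n\qquad\text{for all }(K,w)\in LC(m).
$$
Theorem \ref{T3.2} states that for every union $K$ of $m$ compact intervals and every polynomial $q$ of degree at most $n$ without zeros on $K$,
$$
\Lambda_n(K,1/|q|)\le mL_n+m-1 .
$$
Neither bound depends on the lengths of the intervals or of the gaps. For $m=1$ the second bound is exact for every $n$ (Proposition \ref{P3.1}). On one interval we also obtain the bound $L_n$ for the classical weights (Theorem \ref{T3.3}) and an estimate valid for all positive continuous weights (Theorem \ref{T3.4}).

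The number of intervals does affect the answer. By Proposition \ref{P3.2}, for $4\le m\le n+1$ the supremum of $\Lambda_n(K,1)$ over unions of $m$ intervals is at least $m-3$. So this supremum is $\gg m+\log n$ and $\ll m\log n$. We do not close the gap between these two bounds when $m$ grows with $n$.

{\bf Open problem.} Is it true that $\Lambda_n(K,w)\ll m+\log n$ for all $(K,w)\in LC(m)$?

Throughout the paper $\|\cdot\|_K$ is the uniform norm on $K$, $|B|$ is the Lebesgue measure of $B$, and $f\ll g$ stands for $f\le Cg$ with an absolute constant $C$.

\section{Some general estimates}

\subsection{Interlacing points}

We say that $x=(x_1,\dots,x_n)$ and $y=(y_0,\dots,y_n)$ interlace if
$$
y_0<x_1<y_1<\dots<x_n<y_n .
$$
Let $Z$ be the set of these $2n+1$ points, and put
$$
\sigma_i:=\prod_{z\in Z\setminus\{x_i\}}|x_i-z|^{-1},\qquad
\tau_j:=\prod_{z\in Z\setminus\{y_j\}}|y_j-z|^{-1}.
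$$

\begin{Lemma}\label{L2.1}
Let a real function $F$ be continuous on $[y_0,y_n]$ and satisfy $F^{(2n)}\ge0$ on $(y_0,y_n)$. Then
\begin{equation}\label{2.1}
\sum_{i=1}^n\sigma_iF(x_i)\le\sum_{j=0}^n\tau_jF(y_j).
\end{equation}
For polynomials of degree less than $2n$ the two sides are equal.
\end{Lemma}

\begin{proof}
The right side minus the left side is the divided difference of $F$ at the points of $Z$. It equals $F^{(2n)}(\xi)/(2n)!$ for some $\xi\in(y_0,y_n)$.
\end{proof}

For exponentials, (\ref{2.1}) holds on every block of consecutive points that begins and ends with a point of $y$. This will allow us to use unrelated weights on different intervals.

\begin{Lemma}\label{L2.2}
For $0\le r\le s\le n$ and $\gamma\in\R$ we have
\begin{equation}\label{2.2}
\sum_{i=r+1}^s\sigma_ie^{\gamma x_i}\le\sum_{j=r}^s\tau_je^{\gamma y_j}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $Z':=Z\cap[y_r,y_s]$. The right side minus the left side is the divided difference, at the points of $Z'$, of the function
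$$
G(t):=e^{\gamma t}\prod_{z\in Z\setminus Z'}|t-z|^{-1}.
$$
Its order is the even number $2(s-r)$. For $z\in Z\setminus Z'$ the function $|t-z|$ is positive and affine on $[y_r,y_s]$, and
$$
|t-z|^{-1}=\int_0^\infty e^{-u|t-z|}\,du .
$$
Hence on $[y_r,y_s]$ the function $G$ is an integral of real exponentials with respect to a positive measure. Every divided difference of even order of a real exponential is nonnegative, and (\ref{2.2}) follows.
\end{proof}

The next lemma combines two known facts. One is the orthogonality of a normalized Cauchy matrix with interlacing parameters, which appears below as (\ref{2.4}). The other is the Fourier expansion of the triangular sign pattern, which gives its norm as a Schur multiplier (see Mathias \cite{Ma}).

\begin{Lemma}\label{L2.3}
Let $x$ and $y$ interlace, and let $\ell_i$ be the fundamental polynomials of $x$. Then for all $v_1,\dots,v_n\ge0$
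\begin{equation}\label{2.3}
\sum_{j=0}^n\tau_j\Big(\sum_{i=1}^nv_i|\ell_i(y_j)|\Big)^2\le L_n^2\sum_{i=1}^n\sigma_iv_i^2 .
\end{equation}
\end{Lemma}

\begin{proof}
If $p\in\PP_{n-1}$, then $|p|^2$ is a polynomial of degree at most $2n-2$ on $\R$. By Lemma \ref{L2.1},
\begin{equation}\label{2.4}
\sum_{j=0}^n\tau_j|p(y_j)|^2=\sum_{i=1}^n\sigma_i|p(x_i)|^2 .
\end{equation}
Put $\chi(s):=1$ for $s\ge0$ and $\chi(s):=-1$ for $s<0$. With $\omega(t):=\prod_i(t-x_i)$ we have
$$
\ell_i(y_j)=\frac{\omega(y_j)}{\omega'(x_i)(y_j-x_i)} .
$$
The three factors have the signs $(-1)^{n-j}$, $(-1)^{n-i}$ and $\chi(j-i)$. Therefore
\begin{equation}\label{2.5}
|\ell_i(y_j)|=(-1)^{j-i}\chi(j-i)\,\ell_i(y_j).
\end{equation}

Let $\zeta_k:=e^{\ii(2k-1)\pi/n}$, $k=1,\dots,n$. The functions $s\mapsto\zeta_k^s$ form an orthogonal basis on $\{0,\dots,n-1\}$. Expanding the constant $1$ in this basis and using $\zeta_k^n=-1$, we obtain
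\begin{equation}\label{2.6}
\chi(s)=\sum_{k=1}^nc_k\zeta_k^s,\quad -n\le s\le n-1,\qquad c_k:=\frac2{n(1-\zeta_k^{-1})}.
\end{equation}
By (\ref{1.1}), $\sum_k|c_k|=L_n$. Define
$$
p_k:=\sum_{i=1}^n(-\zeta_k)^{-i}v_i\ell_i\in\PP_{n-1}.
$$
Since $-n\le j-i\le n-1$, relations (\ref{2.5}) and (\ref{2.6}) give
$$
\sum_{i=1}^nv_i|\ell_i(y_j)|=\sum_{k=1}^nc_k(-\zeta_k)^jp_k(y_j).
$$
We have $|p_k(x_i)|=v_i$, so (\ref{2.4}) yields $\sum_j\tau_j|p_k(y_j)|^2=\sum_i\sigma_iv_i^2$ for each $k$. Now (\ref{2.3}) follows from Minkowski's inequality.
\end{proof}

\subsection{An estimate in the mean implies a uniform estimate}

In this subsection $K$ is a finite union of nondegenerate compact intervals, $[a,b]$ is its convex hull, and $w$ is positive and continuous on $K$. The nodes may move over the whole of $[a,b]$, so they range over the simplex
$$
S:=\{x\in\R^n:\ a\le x_1\le\dots\le x_n\le b\}.
$$
We put $x_0:=a$ and $x_{n+1}:=b$.

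\begin{Definition}\label{D2.1}
Continuous functions $v_1,\dots,v_n:S\to[0,\infty)$ are called admissible for $(K,w)$ if
\begin{equation}\label{2.7}
\sum_{i=1}^n\sigma_iv_i(x)^2\le\sum_{j=0}^n\tau_jw(y_j)^{-2}
\end{equation}
whenever $x\in S$ and $y\in K^{n+1}$ interlace.
\end{Definition}

The idea of equalizing the local maxima of the Lebesgue function goes back to Bernstein; see \cite{KC,Ki,BP}. We carry it out with the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} in the following form. If $C_0,\dots,C_n\subset S$ are closed, and every $x\in S$ belongs to some $C_j$ with $x_j<x_{j+1}$, then the sets $C_j$ have a common point.

\begin{Proposition}\label{P2.1}
For every $\e>0$ there is $\delta_0=\delta_0(K,w,n,\e)>0$ with the following property. Let $0<\delta\le\delta_0$, and let $v_1,\dots,v_n$ be admissible for $(K,w)$. Then there exist interlacing $x\in S$ and $y\in K^{n+1}$ such that $|x_i-y_j|\ge\delta$ for all $i,j$ and
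\begin{equation}\label{2.8}
w(t)\sum_{i=1}^nv_i(x)|\ell_i(t)|\le(1+\e)L_n,\qquad t\in K.
\end{equation}
\end{Proposition}

\begin{proof}
The unit sphere of the finite-dimensional space $w\PP_{n-1}\subset C(K)$ is equicontinuous, and the intervals of $K$ are nondegenerate. Hence there is $h>0$ such that the Remez-type inequality
\begin{equation}\label{2.9}
\|wp\|_K\le(1+\e)\|wp\|_{K\setminus B},\qquad p\in\PP_{n-1},\quad |B|\le h,
\end{equation}
holds. Choose $\delta_0$ so that $2nL_n\delta_0\le h$ and $K$ contains $n+1$ points at mutual distances at least $2\delta_0$.

For $x\in S$ and $t\in K$ define
$$
\lambda(x,t):=w(t)\sum_{i=1}^nv_i(x)\prod_{k\ne i}\frac{|t-x_k|}{\max\{|x_i-x_k|,\delta\}} .
$$
Let $\rho_0(x,t):=(x_1-t)_+$, $\rho_n(x,t):=(t-x_n)_+$, and
$$
\rho_j(x,t):=\big(\min\{t-x_j,\,x_{j+1}-t\}\big)_+,\qquad 1\le j\le n-1 .
$$
The functions
$$
g_j(x):=\max_{t\in K}\,\min\big\{\max\{1,\lambda(x,t)\},\ \rho_j(x,t)/\delta\big\},\qquad 0\le j\le n,
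$$
are continuous on $S$, and $g_j(x)=0$ if $x_j=x_{j+1}$. For every $x$, one of the $n+1$ points chosen above is at distance at least $\delta$ from all of $x_1,\dots,x_n$. Thus $g(x):=\max_jg_j(x)\ge1$. It follows that the sets $C_j:=\{g_j=g\}$ satisfy the assumptions of the Knaster--Kuratowski--Mazurkiewicz lemma. We obtain $x\in S$ with
$$
g_0(x)=\dots=g_n(x)=:c\ge1 .
$$

Let the maximum defining $g_j(x)$ be attained at $y_j\in K$. Then $\rho_j(x,y_j)\ge\delta$. So $x$ and $y$ interlace and $|x_i-y_j|\ge\delta$ for all $i,j$. In particular the nodes are $2\delta$-separated, and $\lambda(x,t)$ equals the left side of (\ref{2.8}).

We claim that $c\le L_n$. Since $L_n\ge1$, we may assume that $c>1$. Then $\lambda(x,y_j)\ge c$ for all $j$. By Lemma \ref{L2.3} and (\ref{2.7}),
$$
c^2\sum_{j=0}^n\tau_jw(y_j)^{-2}\le\sum_{j=0}^n\tau_j\Big(\sum_{i=1}^nv_i(x)|\ell_i(y_j)|\Big)^2\le L_n^2\sum_{j=0}^n\tau_jw(y_j)^{-2},
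$$
which proves the claim.

Let $B$ be the set of points within distance $L_n\delta$ of one of the nodes. If $t\in K\setminus B$, then $\rho_j(x,t)/\delta>L_n\ge g_j(x)$ for some $j$, and therefore $\lambda(x,t)\le L_n$. We have $|B|\le h$. Applying (\ref{2.9}) to the polynomials $\sum_i\pm v_i(x)\ell_i$, for all choices of signs, we get (\ref{2.8}).
\end{proof}

\begin{Remark}\label{R2.1}
The number $\delta_0$ does not depend on $v_1,\dots,v_n$. These functions may therefore be chosen after $\delta$.
\end{Remark}

\subsection{Completion of nodes and restriction of the set}

Proposition \ref{P2.1} may produce nodes that lie outside $K$, or at which $v_i$ is too small. We discard such nodes and replace them by Fekete points of a subspace of small dimension.

\begin{Lemma}\label{L2.4}
Let $w$ be positive and continuous on an infinite compact set $K\subset\R$. Let $x_1,\dots,x_n$ be distinct real points with fundamental polynomials $\ell_i$. Suppose that $J$ is a set of $n-k$ indices such that $x_i\in K$ for $i\in J$ and
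$$
w(t)\sum_{i\in J}\frac{|\ell_i(t)|}{w(x_i)}\le A,\qquad t\in K .
$$
Then $\Lambda_n(K,w)\le A+k(A+1)$.
\end{Lemma}

\begin{proof}
We may assume that $k\ge1$. Let $U:=w\PP_{n-1}\subset C(K)$. The operator
$$
Ef:=\sum_{i\in J}f(x_i)\frac{w\ell_i}{w(x_i)}
$$
maps $C(K)$ into $U$, has norm at most $A$, and satisfies $(Ef)(x_i)=f(x_i)$ for $i\in J$. The space
$$
U_0:=\{u\in U:\ u(x_i)=0\text{ for all }i\in J\}
$$
has dimension $k$. Fix a basis of $U_0$, and choose $z_1,\dots,z_k\in K$ that maximize the modulus of the determinant of its values. The maximum is positive, so these points are distinct and differ from the $x_i$, $i\in J$. By Cramer's rule the corresponding fundamental functions in $U_0$ have norm $1$. Hence the projection $P_0$ onto $U_0$ that interpolates at $z_1,\dots,z_k$ has norm at most $k$.

The function $Pf:=Ef+P_0(f-Ef)$ belongs to $U$ and agrees with $f$ at the $n$ points $x_i$, $i\in J$, and $z_1,\dots,z_k$. So $P$ is the interpolation projection for these points, and $\|P\|\le A+k(1+A)$.
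\end{proof}

The last lemma of this section takes care of unbounded intervals and of zeros of the weight.

\begin{Lemma}\label{L2.5}
Let $K$ be a finite union of nondegenerate closed intervals $I_k$. Let $w$ be continuous on $K$ and positive inside each $I_k$, and let $w(t)t^{n-1}\to0$ as $|t|\to\infty$ in $K$. Then there are nondegenerate compact intervals $I_k'\subset I_k$ such that $w>0$ on $K':=\bigcup I_k'$ and $\Lambda_n(K,w)\le\Lambda_n(K',w)$.
\end{Lemma}

\begin{proof}
All norms on $\PP_{n-1}$ are equivalent, so for some $D$
$$
|p(t)|\le D(1+|t|)^{n-1}\|wp\|_K,\qquad p\in\PP_{n-1},\quad t\in\R .
$$
The set $H:=\{t\in K: 2Dw(t)(1+|t|)^{n-1}\ge1\}$ is compact, and $|wp|\le\frac12\|wp\|_K$ on $K\setminus H$. Take $I_k'\supset H\cap I_k$ so that $w>0$ on $I_k'$. Then $\|wp\|_K=\|wp\|_{K'}$ for all $p\in\PP_{n-1}$, and it remains to use (\ref{1.2}).
\end{proof}

\section{Interpolation on several intervals}

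\subsection{Piecewise log-concave weights}

\begin{Theorem}\label{T3.1}
Let $(K,w)\in LC(m)$. Then for every $n\ge2$
\begin{equation}\label{3.1}
\Lambda_n(K,w)\le3L_n+3(m-1)(3L_n+1)\le12\,mL_n .
\end{equation}
\end{Theorem}

To apply Lemma \ref{L2.2} we compare $w^{-2}$ with a sum of exponentials. This is done by a standard selection of tangent lines.

\begin{Lemma}\label{L3.1}
Let $\varphi$ be continuous and convex on a compact interval $I$. Then there is a finite sum $W(t)=\sum_kb_ke^{\gamma_kt}$, with $b_k>0$ and $\gamma_k\in\R$, such that $\frac19e^{\varphi}\le W\le e^{\varphi}$ on $I$.
\end{Lemma}

\begin{proof}
We can approximate $\varphi$ uniformly on $I$ by smooth functions on $\R$ whose second derivatives lie between two positive constants. To do so, mollify a piecewise linear convex approximation and add a small multiple of $t^2$. Since $8<9$, it suffices to find, for such a smooth $\varphi$, a sum $W$ with $\frac12e^\varphi\le W\le4e^\varphi$ on $I$.

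Let $D(t,s):=\varphi(t)-\varphi(s)-\varphi'(s)(t-s)$. This function is bounded above and below by positive multiples of $(t-s)^2$. For fixed $s$ it increases as $t$ moves away from $s$. Starting from $s_0:=\min I$, choose $s_k<t_k<s_{k+1}$ so that
$$
D(t_k,s_k)=D(t_k,s_{k+1})=\log2 .
$$
The steps are bounded below, so $s_N\ge\max I$ for some $N\ge1$. Let $T_k$ be the tangent line to $\varphi$ at $s_k$, and put $W:=\sum_{k=0}^Ne^{T_k}$.

Let $t\in[s_l,s_{l+1}]$. One of $T_l(t)$ and $T_{l+1}(t)$ is at least $\varphi(t)-\log2$, so $W(t)\ge\frac12e^{\varphi(t)}$. The affine function $T_{k+1}-T_k$ is increasing. It equals $D(s_{k+1},s_k)\ge\log2$ at $s_{k+1}$, and $-D(s_k,s_{k+1})\le-\log2$ at $s_k$. Hence
$$
e^{T_k(t)}\le\tfrac12e^{T_{k+1}(t)}\quad(k<l),\qquad e^{T_{k+1}(t)}\le\tfrac12e^{T_k(t)}\quad(k>l).
$$
Summing two geometric progressions, we get $W(t)\le2e^{T_l(t)}+2e^{T_{l+1}(t)}\le4e^{\varphi(t)}$.
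\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
A log-concave function that tends to zero at infinity decays exponentially. By Lemma \ref{L2.5} we may therefore assume that $K$ is compact and $w>0$ on $K$. Let $I_k=[\alpha_k,\beta_k]$, $k=1,\dots,m$, be the intervals of $K$ from left to right, and let
$$
F:=\bigcup_{k=1}^{m-1}[\beta_k,\alpha_{k+1}].
$$
Lemma \ref{L3.1} gives sums of exponentials $W_k$ with positive coefficients such that
\begin{equation}\label{3.2}
\tfrac19w^{-2}\le W_k\le w^{-2}\quad\text{on }I_k .
\end{equation}
The sets $I_k\setminus F$ are the components of $[a,b]\setminus F$. Put $W:=W_k$ on $I_k\setminus F$ and $W:=0$ on $F$.

Fix $\e>0$, and take $\delta\le\delta_0(K,w,n,\e)$ smaller than the length of every $I_k$. For $x\in S$ and $1\le i\le n$ define
$$
\theta_i(x):=\min\big\{1,\ \delta^{-1}\dist([x_{i-1},x_{i+1}],F)\big\},\qquad
v_i(x):=\theta_i(x)\,W(x_i)^{1/2}.
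$$
For $m=1$ we set $\theta_i:=1$. The function $W$ is bounded and is continuous off $F$, while $\theta_i(x)=0$ for $x_i\in F$. So $v_i$ is continuous on $S$.

We check that $v_1,\dots,v_n$ are admissible. Let $x\in S$ and $y\in K^{n+1}$ interlace. If $\theta_i(x)>0$, then $[x_{i-1},x_{i+1}]$ lies in one of the sets $I_k\setminus F$, and so do $y_{i-1}$ and $y_i$. For a given $k$, the indices $j$ with $y_j\in I_k\setminus F$, if there are any, form a block $r\le j\le s$. All indices $i$ with $x_i\in I_k$ and $\theta_i(x)>0$ then satisfy $r<i\le s$. By Lemma \ref{L2.2} and (\ref{3.2}),
$$
\sum_{i:\,x_i\in I_k}\sigma_iv_i(x)^2\le\sum_{i=r+1}^s\sigma_iW_k(x_i)
\le\sum_{j=r}^s\tau_jW_k(y_j)\le\sum_{j=r}^s\tau_jw(y_j)^{-2}.
$$
If there are no such $j$, the first sum is zero. The blocks for different $k$ are disjoint, so summation over $k$ gives (\ref{2.7}).

Let $x$ and $y$ be given by Proposition \ref{P2.1}. We count the indices with $\theta_i(x)<1$. For such an index, $[x_{i-1},x_{i+1}]$ meets one of the open intervals
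$$
O_k:=(\beta_k-\delta,\ \alpha_{k+1}+\delta)\subset(a,b),\qquad 1\le k\le m-1 .
$$
Suppose that $O_k$ contains two consecutive nodes $x_j$ and $x_{j+1}$. The point $y_j$ lies between them at distance at least $\delta$ from both, so $\beta_k<y_j<\alpha_{k+1}$. This contradicts $y_j\in K$. Thus $O_k$ contains at most one node, and it meets at most three of the segments $[x_{i-1},x_{i+1}]$.

It follows that $J:=\{i:\theta_i(x)=1\}$ omits at most $3(m-1)$ indices. For $i\in J$ we have $x_i\in K$ and, by (\ref{3.2}), $v_i(x)\ge1/(3w(x_i))$. Inequality (\ref{2.8}) shows that Lemma \ref{L2.4} applies with $A=3(1+\e)L_n$. Letting $\e\to0$, we obtain the first inequality in (\ref{3.1}). The second holds because $L_n\ge1$.
\end{proof}

\begin{Example}\label{E3.1}
\textnormal{(i).} Let $Q$ be a continuous convex function on $[-1,1]$, and let
$$
w(t)=e^{-Q(t)}\prod_{k=1}^s|t-t_k|^{\gamma_k},\qquad t_k\in\R,\quad\gamma_k>0 .
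$$
Then $\Lambda_n([-1,1],w)\le12(s+1)L_n$. The function $Q$, the points $t_k$ and the exponents $\gamma_k$ may depend on $n$ in any way.

\textnormal{(ii).} Let $K$ consist of $m$ disjoint compact intervals, and let $w$ equal a positive constant on each of them. Then $\Lambda_n(K,w)\le12mL_n$, whatever the ratios of these constants are.
\end{Example}

\subsection{Rational functions with prescribed poles}

The weight $1/|q|$ can have as many sharp peaks as $q$ has zeros, so Theorem \ref{T3.1} does not give a logarithmic bound for it. Here we use Lemma \ref{L2.1} on the whole convex hull of $K$.

\begin{Theorem}\label{T3.2}
Let $K\subset\R$ be a union of $m$ nondegenerate compact intervals. Let $q$ be a complex polynomial of degree at most $n$ without zeros on $K$. Then
\begin{equation}\label{3.3}
\Lambda_n(K,1/|q|)\le mL_n+m-1 .
\end{equation}
\end{Theorem}

\begin{proof}
On $\R$ the function $|q|^2$ is a polynomial whose derivative of order $2n$ is a nonnegative constant. By Lemma \ref{L2.1}, the functions $v_i(x):=|q(x_i)|$ are admissible for $(K,1/|q|)$. Take $x$ and $y$ from Proposition \ref{P2.1}. Any two nodes are separated by a point $y_j\in K$, so each gap of $K$ contains at most one node. Hence all but at most $m-1$ nodes lie in $K$. We apply Lemma \ref{L2.4} with $A=(1+\e)L_n$ and let $\e\to0$.
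\end{proof}

The poles may be multiple, arbitrarily close to $K$, or situated in the gaps of $K$. The choice $q=1$ gives (\ref{3.3}) for ordinary polynomial interpolation.

Definition \ref{D1.1} also makes sense for subsets of the unit circle $\T$.

\begin{Corollary}\label{C3.1}
Let $\Gamma\subset\T$ be a union of $m$ nondegenerate closed arcs, and let $q\in\PP_{n-1}$ have no zeros on $\Gamma$. Then $\Lambda_n(\Gamma,1/|q|)\le mL_n+m-1$. If $\Gamma=\T$, then $\Lambda_n(\T,1/|q|)\le L_n$.
\end{Corollary}

\begin{proof}
Suppose that there is $\zeta\in\T\setminus\Gamma$. The substitution $z=\zeta(t-\ii)/(t+\ii)$ identifies $\Gamma$ with a union of $m$ compact intervals. It takes the space $\PP_{n-1}/q$ onto $\PP_{n-1}/\tilde q$, where $\tilde q(t):=(t+\ii)^{n-1}q(z)$ belongs to $\PP_{n-1}$. So Theorem \ref{T3.2} applies.

For the whole circle, let $\e>0$. By equicontinuity, a sufficiently long closed arc $\Gamma'\ne\T$ satisfies $\|p/q\|_\T\le(1+\e)\|p/q\|_{\Gamma'}$ for all $p\in\PP_{n-1}$. By (\ref{1.2}),
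\begin{equation}\label{3.4}
\Lambda_n(\T,1/|q|)\le(1+\e)\Lambda_n(\Gamma',1/|q|),
\end{equation}
and the right side is at most $(1+\e)L_n$.
\end{proof}

For one interval the constant in (\ref{3.3}) cannot be lowered.

\begin{Proposition}\label{P3.1}
We have $\sup_q\Lambda_n([-1,1],1/|q|)=L_n$, where $q$ runs over the polynomials of degree at most $n$ without zeros on $[-1,1]$.
\end{Proposition}

\begin{proof}
The $n$th roots of unity minimize the Lebesgue constant of interpolation by $\PP_{n-1}$ among all sets of $n$ nodes on $\T$ (see \cite{BP,Br,BrP}). Their Lebesgue function equals $L_n$ at $e^{\ii\pi/n}$. So $\Lambda_n(\T,1)\ge L_n$, and (\ref{3.4}) with $q=1$ gives $\Lambda_n(\Gamma',1)\ge L_n/(1+\e)$. The substitution used above, followed by an affine map, shows that $\Lambda_n(\Gamma',1)=\Lambda_n([-1,1],1/|\tilde q|)$ for some $\tilde q\in\PP_{n-1}$. The opposite inequality is Theorem \ref{T3.2}.
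\end{proof}

\subsection{Further estimates in the case $m=1$}

On one interval Theorem \ref{T3.1} gives the bound $3L_n$. For many weights the factor $3$ can be removed.

\begin{Theorem}\label{T3.3}
Let $K$ be a nondegenerate closed interval, possibly unbounded. Let $w$ be continuous on $K$, and let $w(t)t^{n-1}\to0$ as $|t|\to\infty$ in $K$. If $w>0$ and $(w^{-2})^{(2n)}\ge0$ inside $K$, then
$$
\Lambda_n(K,w)\le L_n\le\frac2\pi\log n+1 .
$$
\end{Theorem}

\begin{proof}
By Lemma \ref{L2.5} we may assume that $K$ is compact and $w>0$ on $K$. The functions $v_i(x):=1/w(x_i)$ are admissible by Lemma \ref{L2.1}, and Proposition \ref{P2.1} gives the result.
\end{proof}

\begin{Example}\label{E3.2}
Theorem \ref{T3.3} applies, for all $n$, to the following weights.

\textnormal{(i).} The Jacobi weights $(1-t)^\alpha(1+t)^\beta$ on $[-1,1]$ and the Laguerre weights $t^\alpha e^{-t}$ on $[0,\infty)$, where $\alpha,\beta\ge0$. Here $w^{-2}$ is an integral of real exponentials with respect to a positive measure.

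\textnormal{(ii).} The Hermite and Freud weights $\exp(-t^{2k})$, $k=1,2,\dots$, and the Erd\H{o}s weight $\exp(-\cosh t)$ on $\R$. Here $w^{-2}$ is an even power series with nonnegative coefficients.
\end{Example}

The assumptions on the shape of $w$ can be dropped entirely if $w(x_i)$ is replaced by the maximum of $w$ between the neighboring nodes.

\begin{Theorem}\label{T3.4}
Let $w$ be any positive continuous function on $[a,b]$, and let $\e>0$. Then there are points $a=x_0<x_1<\dots<x_n<x_{n+1}=b$ such that
$$
w(t)\sum_{i=1}^n\frac{|\ell_i(t)|}{\|w\|_{[x_{i-1},x_{i+1}]}}\le(1+\e)L_n,\qquad t\in[a,b].
$$
\end{Theorem}

\begin{proof}
The functions $v_i(x):=1/\|w\|_{[x_{i-1},x_{i+1}]}$ are continuous on $S$. By Proposition \ref{P2.1} it suffices to check (\ref{2.7}). Put $A_j:=w(y_j)^{-2}$, so that $v_i(x)^2\le\min\{A_{i-1},A_i\}$. For $u>0$, split the set $\{j:A_j>u\}$ into maximal blocks of consecutive indices. Lemma \ref{L2.2} with $\gamma=0$, applied to each block, gives
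$$
\sum_{i:\,\min\{A_{i-1},A_i\}>u}\sigma_i\le\sum_{j:\,A_j>u}\tau_j .
$$
Integration over $u\in(0,\infty)$ yields (\ref{2.7}).
\end{proof}

\subsection{Dependence on the number of intervals}

An interval can be cut into $m$ pieces. Hence the classical lower bound \cite{Er} shows that the order $\log n$ in Theorems \ref{T3.1} and \ref{T3.2} is best possible for each $m$. We now show that growth in $m$ is unavoidable, even without weights and poles.

\begin{Proposition}\label{P3.2}
Let $4\le m\le n+1$. Then $\sup_K\Lambda_n(K,1)\ge m-3$, where $K$ runs over the unions of $m$ disjoint nondegenerate compact intervals.
\end{Proposition}

\begin{proof}
Put $M:=m-2$, $N:=n-M\ge1$, and $b_j:=\cos(\pi j/M)$ for $0\le j\le M$. Let $c_0=c_M:=\frac12$ and $c_j:=1$ otherwise. By the discrete orthogonality of cosines,
\begin{equation}\label{3.5}
\sum_{j=0}^M(-1)^jc_jp(b_j)=0,\qquad p\in\PP_{M-1}.
\end{equation}
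For small $\eta>0$ put $\alpha:=\eta^M$ and $\beta:=\eta^N$, so that $\alpha^N=\beta^M$. Let $K_\eta$ be the union of the images of $[-1,1]$ under the $m$ maps
$$
s\mapsto\alpha s,\qquad s\mapsto1+\beta(b_j+\eta s),\quad 0\le j\le M .
$$
These maps identify $K_\eta$ with a fixed disjoint union $\Omega$ of copies $\Omega_*,\Omega_0,\dots,\Omega_M$ of $[-1,1]$. Consider the $n$ polynomials
$$
(t/\alpha)^k(1-t)^M,\quad0\le k<N,\qquad t^N\big((t-1)/\beta\big)^k,\quad0\le k<M,
$$
all of which belong to $\PP_{n-1}$. As $\eta\to0$ they converge uniformly on $\Omega$. Those of the first group tend to $s^k$ on $\Omega_*$ and are $O(\alpha)$ elsewhere. Those of the second group tend to $b_j^k$ on $\Omega_j$ and are $O(\beta)$ on $\Omega_*$. The limits span the space $V$ of functions that equal an arbitrary element of $\PP_{N-1}$ on $\Omega_*$ and the constants $p(b_j)$ on $\Omega_j$, with an arbitrary $p\in\PP_{M-1}$.

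Suppose that $\Lambda_n(K_\eta,1)<A$ for all small $\eta$. Along a subsequence the corresponding nodes converge to points $\xi_1,\dots,\xi_n\in\Omega$. Passing to the limit in (\ref{1.2}), we get
\begin{equation}\label{3.6}
\|u\|_\Omega\le A\max_{1\le i\le n}|u(\xi_i)|,\qquad u\in V .
\end{equation}
Applied to functions supported on $\Omega_*$, this shows that $\Omega_*$ contains at least $N$ of the points $\xi_i$. At most $M$ points remain for the other $M+1$ copies, so some $\Omega_j$ contains none of them.

Take $p\in\PP_{M-1}$ with $p(b_l)=(-1)^l$ for all $l\ne j$. By (\ref{3.5}), $c_j|p(b_j)|=M-c_j$, and so $|p(b_j)|\ge M-1$. Let $u\in V$ vanish on $\Omega_*$ and equal $p(b_l)$ on each $\Omega_l$. Then (\ref{3.6}) gives $A\ge M-1=m-3$.
\end{proof}

Taking $n=m-1$, we obtain the following statement.

\begin{Corollary}\label{C3.2}
There are no constants $\delta>0$, $A$ and $C$ such that
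$$
\Lambda_n(K,1)\le Cm^{1-\delta}(\log n)^A
$$
for all $m$, all $n\ge2$ and all unions $K$ of $m$ compact intervals.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{BP} C. de Boor and A. Pinkus, Proof of the conjectures of Bernstein and Erd\H{o}s concerning the optimal nodes for polynomial interpolation, J. Approx. Theory 24 (1978), 289--303.

\bibitem{Br} L. Brutman, On the polynomial and rational projections in the complex plane, SIAM J. Numer. Anal. 17 (1980), 366--372.

\bibitem{BrP} L. Brutman and A. Pinkus, On the Erd\H{o}s conjecture concerning minimal norm interpolation on the unit circle, SIAM J. Numer. Anal. 17 (1980), 373--375.

\bibitem{Da} S. B. Damelin, The Lebesgue function and Lebesgue constant of Lagrange interpolation for Erd\H{o}s weights, J. Approx. Theory 94 (1998), 235--262.

\bibitem{Er} P. Erd\H{o}s, Problems and results on the theory of interpolation. II, Acta Math. Acad. Sci. Hungar. 12 (1961), 235--244.

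\bibitem{KL} S. Kalmykov and A. Lukashov, Estimates of Lebesgue constants for Lagrange interpolation processes by rational functions under mild restrictions to their fixed poles, J. Approx. Theory 291 (2023).

\bibitem{Ki} T. A. Kilgore, A characterization of the Lagrange interpolating projection with minimal Tchebycheff norm, J. Approx. Theory 24 (1978), 273--288.

\bibitem{KC} T. A. Kilgore and E. W. Cheney, A theorem on interpolation in Haar subspaces, Aequationes Math. 14 (1976), 391--400.

\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, Fund. Math. 14 (1929), 132--137.

\bibitem{KS} A. Kro\'o and J. Szabados, Inverse polynomial mappings and interpolation on several intervals, J. Math. Anal. Appl. 436 (2016), 1165--1179.

\bibitem{LS} A. L. Lukashov and J. Szabados, The order of Lebesgue constant of Lagrange interpolation on several intervals, Period. Math. Hungar. 72 (2016), 103--111.

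\bibitem{MM} G. Mastroianni and G. V. Milovanovi\'c, Interpolation Processes: Basic Theory and Applications, Springer, Berlin, 2008.

\bibitem{Ma} R. Mathias, The Hadamard operator norm of a circulant and applications, SIAM J. Matrix Anal. Appl. 14 (1993), 1152--1167.

\bibitem{Mi} G. Min, Lagrange interpolation and quadrature formula in rational systems, J. Approx. Theory 95 (1998), 123--145.

\bibitem{Ri} T. J. Rivlin, Chebyshev Polynomials, 2nd ed., Wiley, New York, 1990.

\bibitem{Sz} J. Szabados, Weighted Lagrange and Hermite--Fej\'er interpolation on the real line, J. Inequal. Appl. 1 (1997), 99--123.

\end{thebibliography}

\end{document}
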